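\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\scn}{\operatorname{sc}}
\newcommand{\pmn}{\operatorname{pm}}
\newcommand{\man}{\operatorname{ma}}
\newcommand{\cpn}{\operatorname{cp}}

\title{Upper Bounds for Crossing-free\\Spanning Cycles and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of crossing-free geometric graphs of several types on a set of $n$ points in the plane.
Such graphs are viewed as paths in a directed acyclic graph, which resembles those in the counting algorithms of Alvarez and Seidel and of Wettstein, and the paths are weighted in the manner of Sharir and Welzl.

The main result is that every point set has $O(22.5^n)$ crossing-free spanning cycles, also known as polygonalizations.
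The best previous bound was $O(54.55^n)$.
The proof describes a polygon by at most half of its edges together with a spanning tree of a planar graph.
We also lower the bound for crossing-free perfect matchings from $O(10.05^n)$ to $9.29^n$, for all crossing-free matchings from $O(10.43^n)$ to $9.72^n$, and for crossing-free convex partitions from $O(12.24^n)$ to $11.40^n$.

The proofs are elementary, and the numerical estimates can be checked with a pocket calculator.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $P$ is a set of $n$ points in the plane, no three of them on a line.
A \emph{geometric graph} on $P$ has vertex set $P$ and straight segments as edges.
It is \emph{crossing-free} if two edges never meet except in a common endpoint.
We write $\scn(P)$ for the number of crossing-free spanning cycles on $P$, that is, of simple polygons with vertex set $P$.
The numbers of crossing-free perfect matchings, of crossing-free matchings with $k$ edges, and of all crossing-free matchings are $\pmn(P)$, $\man_k(P)$ and $\man(P)$.
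Finally, $\cpn(P)$ counts the \emph{crossing-free convex partitions}, which are the partitions of $P$ into parts with pairwise disjoint convex hulls.

The question of how large $\scn(P)$ can be goes back to Newborn and Moser~\cite{NM80}.
Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS82} proved the first exponential upper bound, with base $10^{13}$.
After many improvements, Sharir and Welzl~\cite{SW06} reached $O(86.81^n)$ by splitting a cycle into two matchings.
Later work went through triangulations~\cite{BKKSS07,DSST13}.
It culminated in the theorem of Sharir, Sheffer and Welzl~\cite{SSW13} that $\scn(P)$ is at most $O(1.8181^n)$ times the number of triangulations of $P$.
With the bound of $30^n$ on triangulations~\cite{SS11}, this gives $O(54.55^n)$.
For matchings and partitions, the best bounds we know of are still those of~\cite{SW06}.
Table~\ref{tab:bounds} compares these results with ours.

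\begin{table}[b]
\centering
\begin{tabular}{lrrrr}
\toprule
 & $\scn(P)$ & $\pmn(P)$ & $\man(P)$ & $\cpn(P)$\\
\midrule
previous & 54.55 \cite{SSW13} & 10.05 \cite{SW06} & 10.43 \cite{SW06} & 12.24 \cite{SW06}\\
this paper & 22.5 & 9.29 & 9.72 & 11.40\\
\bottomrule
\end{tabular}
\caption{Bases $c$ of upper bounds $O(c^n)$ that hold for all sets of $n$ points.}
\label{tab:bounds}
\end{table}

The same quantities have been studied algorithmically.
Extending an algorithm of Alvarez and Seidel~\cite{AS13} for triangulations, Wettstein~\cite{W17} computes them by counting paths in a directed acyclic graph, where each arc adds one piece to a partial object.
For spanning cycles he has to enforce connectivity.
He does so by drawing a vertical \emph{border} downwards from each vertex and requiring that the regions so obtained form two trees, one inside the cycle and one outside.

Our upper bound for spanning cycles uses a form of this tree condition.
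Loosely speaking, the argument has two steps.
First, we keep only those edges of a polygon which have the interior above them, and by symmetry we may assume that there are at most $n/2$ of these.
All other edges can be recovered from a set of borders, and this set is a spanning tree of a planar graph that depends only on the edges we kept.
Second, we count the possible sets of kept edges as paths in a directed acyclic graph.
Where the algorithm of~\cite{W17} singles out one canonical path to each object, we spread one unit of weight over all paths to it.

The choice of weights is due in essence to Sharir and Welzl~\cite{SW06}.
They remove from a matching an edge that is vertically visible from few points, with a weight that decreases linearly in the number of these points, and count the ways of putting it back.
We extend this from matchings to families of monotone paths, charge two kinds of visible points differently, and let the charges depend on the number of edges.
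The count of spanning trees that we need is due to Stoimenow~\cite{S07}.
We include its short proof, so the paper is self-contained.

\section{Definitions and Results}\label{sec:results}

After a rotation, the points have distinct $x$-coordinates, and we call them $p_1,\dots,p_n$ from left to right.
A \emph{slab} is the open vertical strip between two consecutive points.
An edge is a \emph{right edge} of its left endpoint and a \emph{left edge} of its right endpoint.

\begin{definition}
A \emph{system} is a crossing-free geometric graph on $P$ in which every point has at most one left edge and at most one right edge.
A point is \emph{isolated} if it has neither, \emph{opening} if it has only a right edge, \emph{closing} if it has only a left edge, and \emph{inner} if it has both.
\end{definition}

The components of a system, other than isolated points, are $x$-monotone paths, which we call \emph{chains}.
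Let $j(L)$ be the number of inner points of a system $L$.
If $L$ has $k$ edges and $j(L)=j$, then it has $k-j$ chains, $k-j$ opening points, $k-j$ closing points and $n-2k+j$ isolated points.
For $y\ge0$ we put
\[
Z_k(y)=\sum_{L\text{ system with $k$ edges}} y^{j(L)},
\]
where $0^0=1$.
Thus $Z_0(y)=1$ and $Z_k(0)=\man_k(P)$.

Our main result is proved in Section~\ref{sec:cycles}.

\begin{theorem}[Spanning cycles]\label{thm:sc}
Every set $P$ of $n$ points in general position satisfies $\scn(P)=O(22.5^n)$.
\end{theorem}

To reach this bound by way of~\cite{SSW13}, one would have to bring the bound on the number of triangulations down to about $12.4^n$.

The next four theorems need only the framework of Section~\ref{sec:framework}, and they are proved in Section~\ref{sec:applications}.
Binomial coefficients with a real upper index have their usual meaning.

\begin{theorem}[Matchings of given size]\label{thm:mk}
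For $0\le k\le n/2$ we have $\man_k(P)\le 56^k\binom{n/2}{k}\binom{4n/7}{k}$.
\end{theorem}

\begin{theorem}[Perfect matchings]\label{thm:pm}
$\pmn(P)\le 2^{45n/14}\le 9.29^n$.
\end{theorem}

\begin{theorem}[All matchings]\label{thm:ma}
$\man(P)\le\bigl(\sqrt{14}\,(69/13)^{4/7}\bigr)^n\le 9.72^n$.
\end{theorem}

\begin{theorem}[Convex partitions]\label{thm:cp}
$\cpn(P)\le\bigl(\sqrt{37}\cdot 3^{4/7}\bigr)^n\le 11.40^n$.
\end{theorem}

These theorems do not determine the true growth rates, which remain open.
The best constructions we know of have about $4.64^n$ spanning cycles~\cite{GNT00}, $3.09^n$ perfect matchings~\cite{AR18} and $5.23^n$ convex partitions~\cite{SW06}.

\section{The Weighted Framework}\label{sec:framework}

Let $\Gamma$ be the directed acyclic graph whose vertices are the systems on $P$.
For every system $L$ and every edge $e$ of $L$, it has an arc from $L-e$ to $L$.
Its source is the empty system, and the systems with $k$ edges form \emph{level} $k$.
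We put weights on the arcs between two consecutive levels so that much weight enters each system and little weight leaves it.
If the weights entering each system are scaled to sum to $1$, then the paths from the source to any fixed system have total weight $1$.
Counting systems is then the same as summing over paths, and this sum can be bounded one level at a time.

Fix parameters $y\in[0,1/2]$, $\beta>0$ and $D>0$, and write $x^+=\max\{x,0\}$.
Let $e$ be an edge of a system $L$.
A point $r\in P$ \emph{sees} $e$ if its $x$-coordinate lies strictly between those of the endpoints of $e$, and the open vertical segment from $r$ to $e$ meets no edge of $L$.

\begin{definition}
Let $a_L(e)$ be the number of isolated points of $L$ that see $e$, and let $b_L(e)$ be the number of opening points of $L$ that see $e$.
The \emph{weight} of the arc from $L-e$ to $L$ is
\[
w_L(e)=\bigl(D-a_L(e)-\beta\, b_L(e)\bigr)^+ .
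\]
\end{definition}

When we consider level $k$, where $1\le k\le n/2$, we abbreviate $\sigma=(n-2k)/k$.

\begin{lemma}\label{lem:in}
If $L$ has $k$ edges and $j$ inner points, then
\[
\sum_{e\in L}w_L(e)\ \ge\ N(j):=k(D-2\sigma-2\beta)+2(\beta-1)j .
\]
\end{lemma}
\begin{proof}
A point sees at most one edge above it and at most one edge below it.
Hence $\sum_e a_L(e)\le 2(n-2k+j)$ and $\sum_e b_L(e)\le 2(k-j)$.
The claim follows from $x^+\ge x$.
\end{proof}

The outgoing weight is governed by the function $V$ given by $V(x)=0$ for $x\le0$ and
\begin{equation}\label{eq:V}
V(x)=\max\bigl\{\,x+V(x-1),\ \ yx+2V(x-\beta)\,\bigr\}\qquad\text{for }x>0 .
\end{equation}
The reason for the two terms is the following.
A segment drawn to the right from a known point can stop at an isolated point or pass it, and we need not record on which side it passes.
At an opening point it can stop, pass above the chain that begins there, or pass below that chain.

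For a system $L$, let $\omega_L(r)=1$ if $r$ is isolated, and let $\omega_L(r)=y$ if $r$ is opening or closing.
For a point $p$ without a right edge, let $E_p$ be the set of segments $pq$ such that $q$ is to the right of $p$ and $L+pq$ is a system.
The endpoint $q$ of such a segment is isolated or opening in $L$.

\begin{lemma}\label{lem:out}
For every system $L$ and every point $p$ without a right edge,
\[
\sum_{pq\in E_p}\omega_L(q)\,w_{L+pq}(pq)\ \le\ V(D).
\]
\end{lemma}
\begin{proof}
The edges of $L$ cut each slab into open \emph{cells}.
A segment of $E_p$ meets at most one cell in each slab.
Since $p$ has no right edge, all segments of $E_p$ begin in the same cell.

Let $\Delta$ be a cell in the slab between $p_i$ and $p_{i+1}$, and let $e\in E_p$ meet $\Delta$.
Define $a_\Delta(e)$ and $b_\Delta(e)$ like $a_{L+e}(e)$ and $b_{L+e}(e)$, but counting only points among $p_{i+1},\dots,p_n$.
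Put
\[
W(\Delta,x)=\sum_{\substack{e=pq\in E_p\\ e\text{ meets }\Delta}}\omega_L(q)\,\bigl(x-a_\Delta(e)-\beta\, b_\Delta(e)\bigr)^+ .
\]
We show by downward induction on $i$ that $W(\Delta,x)\le V(x)$ for all $x$.
Applied to the common first cell and $x=D$, this gives the lemma.
For $x\le0$ both sides vanish, so let $x>0$.

Let $r=p_{i+1}$, and let $I$ be the open interval which forms the right side of $\Delta$ on the vertical line through $r$.
A segment in the sum either ends at $r$, which requires $r\in I$, or it continues through a point of $I\setminus\{r\}$.
At most one segment ends at $r$.
No edge of $L$ meets $I$, except possibly a right edge of $r$.
If $r\in I$, then $r$ has no left edge, and $r$ sees every segment that continues.
There are three cases.
\begin{itemize}
\item If $r\notin I$, all segments continue into one cell $\Delta'$ of the next slab, and $W(\Delta,x)\le W(\Delta',x)$.
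\item If $r\in I$ is isolated, the segments that continue again enter one cell $\Delta'$, and $W(\Delta,x)\le x+W(\Delta',x-1)$.
\item If $r\in I$ is opening, the segments that continue enter one of two cells $\Delta'$ and $\Delta''$, and $W(\Delta,x)\le yx+W(\Delta',x-\beta)+W(\Delta'',x-\beta)$.
\end{itemize}
In the last slab no segment continues, and the terms with $\Delta'$ and $\Delta''$ are absent.
In each case the induction hypothesis and~\eqref{eq:V} give $W(\Delta,x)\le V(x)$.
\end{proof}

The two lemmas combine into a comparison of consecutive levels.
The parameters $\beta$ and $D$ may be chosen anew for each $k$.

\begin{lemma}\label{lem:level}
Let $1\le k\le n/2$ and $D>2\sigma+2\beta$.
\begin{itemize}
\item[(a)] If $y=0$, then
\[
Z_k(y)\le Z_{k-1}(y)\cdot V(D)\,\frac{n-2k+2}{k(D-2\sigma-2\beta)} .
\]
\item[(b)] If $y=3/10$ and $\beta\ge1$, then
\[
Z_k(y)\le Z_{k-1}(y)\cdot\Bigl(1+\frac7k\Bigr)V(D)\,\max\Bigl\{\frac{\sigma+y}{D-2\sigma-2\beta},\ \frac{\sigma+1}{D-2\sigma-2}\Bigr\}.
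\]
\end{itemize}
\end{lemma}
\begin{proof}
We begin with (b), where $N(j)$ is positive and non-decreasing for $j\ge0$.
Let $L=L'+pq$ with $p$ to the left of $q$.
Then $j(L')\le j(L)$ and $y^{j(L)}=y^{j(L')}\omega_{L'}(p)\,\omega_{L'}(q)$.
In the following, $L$ ranges over level $k$ and $L'$ over level $k-1$.
Lemmas~\ref{lem:in} and~\ref{lem:out} give
\[
Z_k(y)\le\sum_{L}\sum_{e\in L}\frac{y^{j(L)}\,w_L(e)}{N(j(L))}
\le\sum_{L'}\frac{y^{j(L')}}{N(j(L'))}\sum_{p}\omega_{L'}(p)\,V(D),
\]
where $p$ ranges over the isolated and the closing points of $L'$.
With $j=j(L')$ we have
\[
\sum_p\omega_{L'}(p)=(n-2k+2+j)+y(k-1-j)\le\Bigl(1+\frac7k\Bigr)\bigl(k(\sigma+y)+(1-y)j\bigr),
\]
because $2\le 7y$.
The quotient $\bigl(k(\sigma+y)+(1-y)j\bigr)/N(j)$ is monotone in $j$ on $[0,k]$.
Its values at $j=0$ and $j=k$ are the two fractions in (b).

For (a), the same computation applies with $L$ and $L'$ restricted to matchings.
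Only $j=0$ occurs, and $\sum_p\omega_{L'}(p)=n-2k+2$.
\end{proof}

For most levels we use one family of parameters.
The following estimate for it is proved in Section~\ref{sec:constants}.

\begin{lemma}\label{lem:V}
Let $U\ge1$, $\beta=\frac38U$ and $D=\frac74U-\frac12$.
If $0\le y\le\min\{\frac12,\frac1{16}U\}$, then $V(D)\le 2U^2+\frac92\,yU$.
\end{lemma}

We always apply this lemma with $U=4\sigma+1$, in which case
\begin{equation}\label{eq:den}
D-2\sigma-2\beta=U/2 .
\end{equation}

\section{Three Direct Applications}\label{sec:applications}

All three applications rest on the case $y=0$.

\begin{proof}[Proof of Theorem~\ref{thm:mk}]
Let $1\le k\le n/2$ and $U=4\sigma+1=(4n-7k)/k$.
By Lemma~\ref{lem:level}(a), Lemma~\ref{lem:V} and~\eqref{eq:den},
\[
\man_k(P)\le \man_{k-1}(P)\cdot\frac{4U(n-2k+2)}{k}
=\man_{k-1}(P)\cdot56\cdot\frac{n/2-k+1}{k}\cdot\frac{4n/7-k}{k}.
\]
The theorem follows by induction from $\man_0(P)=1$.
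\end{proof}

For real $\alpha,\xi\ge0$ we have
\begin{equation}\label{eq:binom}
\sum_{k=0}^{\lfloor\alpha\rfloor}\binom{\alpha}{k}\xi^k\le(1+\xi)^\alpha ,
\end{equation}
since the Lagrange remainder of this Taylor expansion is non-negative.
All terms on the left are non-negative as well.

\subsection{Perfect Matchings}

Let $n$ be even.
Taking $\xi=7$ in~\eqref{eq:binom} gives $7^{n/2}\binom{4n/7}{n/2}\le 8^{4n/7}$.
Theorem~\ref{thm:mk} with $k=n/2$ now yields $\pmn(P)\le 8^{n/2}\cdot8^{4n/7}=2^{45n/14}$, which is Theorem~\ref{thm:pm}.

\subsection{All Matchings}

Let $z,\xi,\eta>0$ satisfy $\xi\eta=56/z^2$.
By Theorem~\ref{thm:mk} and~\eqref{eq:binom},
\begin{equation}\label{eq:sum}
\sum_{k\le n/2} z^{n-2k}\man_k(P)\le z^n\sum_{k\le n/2}\binom{n/2}{k}\xi^k\binom{4n/7}{k}\eta^k
\le z^n(1+\xi)^{n/2}(1+\eta)^{4n/7}.
\end{equation}
Theorem~\ref{thm:ma} is the case $z=1$, $\xi=13$, $\eta=56/13$.

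\subsection{Convex Partitions}

We use an encoding from~\cite{SW06}.
In each part with at least two points, join the left-most point to the right-most point.
These segments form a crossing-free matching, say with $k$ edges.
Each of the other $n-2k$ points is a singleton part, or it belongs to the part of the first segment above it, or to the part of the first segment below it.
Indeed, the vertical segment from a point to the segment of its own part lies in the convex hull of that part, and so it meets no other segment.
Hence $\cpn(P)\le\sum_k3^{n-2k}\man_k(P)$.
Theorem~\ref{thm:cp} follows from~\eqref{eq:sum} with $z=3$, $\xi=28/9$, $\eta=2$.

\section{Spanning Cycles}\label{sec:cycles}

Let $n\ge3$, and let $C$ be a crossing-free spanning cycle on $P$.
An edge of $C$ is \emph{lower} if the interior of $C$ lies directly above it, and \emph{upper} otherwise.
In every slab, read from bottom to top, the edges of $C$ alternate between lower and upper, beginning with a lower edge and ending with an upper one.

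A point is \emph{turning} if it has two left edges or two right edges in $C$.
These two edges are consecutive in the adjacent slab, so one is lower and the other is upper.
The turning point is \emph{convex} if its upper edge lies above its lower edge, and \emph{reflex} otherwise.
Equivalently, the interior angle is less than $\pi$ or greater than $\pi$, respectively.
At any other point, the two edges are both lower or both upper.

It follows that the lower edges form a system $L(C)$, and that its opening and closing points are exactly the turning points of $C$.
Let $X(C)$ be the set of reflex turning points.

\subsection{Recovering the Upper Edges}

\begin{lemma}\label{lem:recover}
The cycle $C$ is determined by $L(C)$ and $X(C)$.
\end{lemma}
\begin{proof}
We sweep from left to right.
For the current slab we maintain the list of left endpoints of the upper edges, ordered from bottom to top.
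The list is empty at the start.
Let $r$ be the next point, and let $\ell$ be the number of lower edges that pass strictly below $r$.
This number can be read off $L(C)$.
Because lower and upper edges alternate, we know what happens at $r$.
\begin{itemize}
\item If $r$ is inner in $L(C)$, the list does not change.
\item If $r$ is isolated in $L(C)$, the $\ell$-th upper edge ends at $r$ and is succeeded by an upper edge starting at $r$.
\item If $r$ is opening, an upper edge starts at $r$. Its position in the new list is $\ell$ if $r\in X(C)$, and $\ell+1$ otherwise.
\item If $r$ is closing, an upper edge ends at $r$. Its position in the old list is $\ell$ if $r\in X(C)$, and $\ell+1$ otherwise.
\end{itemize}
So the list can be updated, and whenever an upper edge ends we learn both of its endpoints.
\end{proof}

\subsection{The Tree of Borders}

Let $L$ be a system with $c$ chains.
From each opening or closing point $r$, shoot a vertical ray downwards.
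If the ray meets an edge of $L$ below $r$, we call its part up to the first such edge the \emph{border} of $r$.
Let $H(L)$ be the multigraph whose vertices are the chains of $L$, and in which each border is an edge between the two chains that it joins.
The chains and borders form a plane drawing, from which $H(L)$ arises by contracting each chain.
So $H(L)$ is planar, and it has at most $2c$ edges.

The next lemma is a form of the tree condition for spanning cycles in~\cite{W17}.

\begin{lemma}\label{lem:tree}
Every point of $X(C)$ has a border in $L(C)$, and these borders form a spanning tree of $H(L(C))$.
\end{lemma}
\begin{proof}
Directly below a reflex turning point lies the interior of $C$.
So the first edge of $C$ below that point exists and is a lower edge, and the border ends on it.

Next we show that these borders connect all chains.
The edges of $C$ cut the slabs into cells.
Each cell inside $C$ has a lower edge as its floor, and we assign the cell to the chain of that edge.
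Every chain receives at least one cell.
Let $z$ be an interior point of $C$ on the vertical line through some $r\in P$, and consider the two cells to the left and to the right of $z$.
Go down from $z$ until $C$ is met.
If this happens in the relative interior of an edge, then that edge is the floor of both cells.
If it happens at $r$ and $r$ is not turning, then the two floors are the two edges of $r$, which lie on one chain.
If it happens at $r$ and $r$ is turning, then $r$ is reflex, because the interior lies directly above it.
In this case one floor is the lower edge of $r$ and the other is the first edge below $r$, so the two chains are joined by the border of $r$.
As the interior of $C$ is connected, the borders of $X(C)$ form a connected spanning subgraph of $H(L(C))$.

It remains to count them.
When $C$ is traversed counterclockwise, the direction of travel rotates by $2\pi$ in total.
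It passes through a vertical direction once at each turning point and nowhere else.
It does so counterclockwise at convex turning points and clockwise at reflex ones.
Hence there are two more convex than reflex turning points.
If $L(C)$ has $c$ chains, there are $2c$ turning points, so $|X(C)|=c-1$.
A connected graph with $c$ vertices and $c-1$ edges is a tree.
\end{proof}

Let $\tau=1.839286\ldots$ be the real root of $\tau^3=\tau^2+\tau+1$.

\begin{lemma}[Stoimenow~\cite{S07}]\label{lem:stoimenow}
A planar multigraph with $m$ edges has at most $\tau^m$ spanning trees.
\end{lemma}
\begin{proof}
We use induction on $m$, and may assume that the graph is connected and embedded in the plane.
By Euler's formula it has $m+2$ vertices and faces in total, and their degrees sum to $4m$.
So some vertex or face has degree at most $3$.
The dual graph has the same numbers of edges and of spanning trees, so we may assume that it is a vertex $v$.
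If $v$ is the only vertex, there is one spanning tree.

Otherwise let $e_1,\dots,e_d$, where $d\le3$, be the edges at $v$ that are not loops.
Every spanning tree contains one of them.
The trees that contain $e_i$ but none of $e_1,\dots,e_{i-1}$ correspond to the spanning trees of the graph obtained by deleting $e_1,\dots,e_{i-1}$ and contracting $e_i$.
That graph is planar and has $m-i$ edges.
The total is therefore at most $\tau^{m-1}+\tau^{m-2}+\tau^{m-3}=\tau^m$.
\end{proof}

\subsection{Counting the Cycles}

The last ingredient is a numerical consequence of Lemma~\ref{lem:level}(b), which we prove in Section~\ref{sec:constants}.

\begin{lemma}\label{lem:Z}
For $0\le k\le n/2$ we have $Z_k(3/10)=O(n^7e^{2.5035\,n})$, with an absolute implied constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $L$ be a system with $k$ edges and $j$ inner points, and hence with $k-j$ chains.
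By Lemmas~\ref{lem:recover}, \ref{lem:tree} and~\ref{lem:stoimenow}, at most $\tau^{2(k-j)}$ cycles $C$ satisfy $L(C)=L$.
Since $\tau^{-2}<3/10$, the number of cycles with at most $n/2$ lower edges is at most
\[
\sum_{k\le n/2}\tau^{2k}Z_k(3/10)=O\bigl(n^8\,\tau^n e^{2.5035\,n}\bigr).
\]
Every other cycle has fewer than $n/2$ upper edges.
These cycles satisfy the same bound, as one sees by reflecting $P$ in a horizontal line.
Finally,
\[
\ln\tau+2.5035<0.6094+2.5035=3.1129<3.1135<\ln 22.5 .\qedhere
\]
\end{proof}

\section{Estimating the Constants}\label{sec:constants}

Two lemmas are still unproved.
Neither involves any geometry.

\subsection{The Function $V$}

The idea is that in~\eqref{eq:V} it is best to make all doubling steps first.

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Let $T(x)=\frac12\bigl((x+\frac12)^+\bigr)^2$.
For integers $i\ge0$ define
\[
\phi_i(x)=2^i\,T(x-i\beta)+y\sum_{h=0}^{i-1}2^h(x-h\beta)^+ ,
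\qquad \phi(x)=\max_{i\ge0}\phi_i(x).
\]
The maximum exists because $\phi_i(x)$ is constant for large $i$.
We need two facts about $T$:
\begin{align}
T(x)-T(x-1)&\ge x &&\text{for all }x,\label{eq:T1}\\
T(x)&\ge 2T(x-\beta)+yx^+ &&\text{for }x\le2\beta-1.\label{eq:T2}
\end{align}
Inequality~\eqref{eq:T1} is an equality for $x\ge\frac12$, it reads $\frac12(x-\frac12)^2\ge0$ for $|x|<\frac12$, and it is trivial for $x\le-\frac12$.
For~\eqref{eq:T2}, note that $x-\beta+\frac12\le x/2$, so $2T(x-\beta)\le\frac14(x^+)^2$.
On the other hand, $T(x)\ge\frac12(x^+)^2+\frac12x^+$ and $y\le\frac12$.

We claim that for $x>0$,
\begin{equation}\label{eq:super}
\phi(x)\ge yx+2\phi(x-\beta)\qquad\text{and}\qquad\phi(x)\ge x+\phi(x-1).
\end{equation}
The first inequality follows from $\phi_{i+1}(x)=yx+2\phi_i(x-\beta)$.
For the second, let $i$ be the least index with $\phi_i(x-1)=\phi(x-1)$, and put $u=x-i\beta$.
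By~\eqref{eq:T1} we have $\phi_i(x)-\phi_i(x-1)\ge2^iu$, so it suffices to show $2^iu\ge x$.
This is clear if $i=0$.
If $i\ge1$, then minimality of $i$ gives
\[
0<\phi_i(x-1)-\phi_{i-1}(x-1)=2^{i-1}\bigl(2T(z-\beta)+yz^+-T(z)\bigr),\qquad z=u+\beta-1 .
\]
By~\eqref{eq:T2} we get $z>2\beta-1$, that is, $u>\beta$.
Hence $2^iu\ge u+iu\ge u+i\beta=x$, which proves~\eqref{eq:super}.
Since $\phi\ge0$, induction along the recursion~\eqref{eq:V} now gives $V\le\phi$.

For the given parameters, $D-i\beta+\frac12=(14-3i)U/8$.
Therefore
\[
\phi_i(D)\le c_i\,\frac{U^2}{128}+d_i\,\frac{yU}{8},
\]
with the following coefficients.
\begin{center}
\begin{tabular}{crrrrrr}
\toprule
$i$ & 0 & 1 & 2 & 3 & 4 & $\ge5$\\
\midrule
$c_i$ & 196 & 242 & 256 & 200 & 64 & 0\\
$d_i$ & 0 & 14 & 36 & 68 & 108 & 140\\
\bottomrule
\end{tabular}
\end{center}
We have $yU/8\le U^2/128$ by assumption, so the bound is largest for $i=2$.
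There it equals $2U^2+\frac92yU$.
\end{proof}

\subsection{Systems with Inner Points}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $y=3/10$.
For level $k\ge1$ put $t=2k/n\in(0,1]$, so that $\sigma=2/t-2$.
We specify a function $R$ on $(0,1]$ such that Lemma~\ref{lem:level}(b) gives
\begin{equation}\label{eq:R}
Z_k(y)\le(1+7/k)\,R(t)\,Z_{k-1}(y).
\end{equation}

First let $t\le2/3$, that is, $\sigma\ge1$.
We use Lemma~\ref{lem:V} with $U=4\sigma+1\ge5$, for which $y\le U/16$ and $\beta\ge1$.
The two fractions in Lemma~\ref{lem:level}(b) are
\[
\frac{\sigma+0.3}{2\sigma+0.5}>\frac12\qquad\text{and}\qquad\frac{\sigma+1}{5\sigma-0.75}<\frac12 .
\]
Since $V(D)\le2U^2+1.35\,U$ and $2\sigma+0.5=U/2$, inequality~\eqref{eq:R} holds with
\[
R(t)=(\sigma+0.3)(16\sigma+6.7)=\frac{(2-1.7t)(32-25.3t)}{t^2}.
\]
The integrals of $\ln(2-1.7t)$, $\ln(32-25.3t)$ and $-2\ln t$ over $(0,2/3]$ are less than $0.22176$, $2.09175$ and $1.87396$, respectively.
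Hence
\begin{equation}\label{eq:I1}
\int_0^{2/3}\ln R(t)\,dt<4.1875 .
\end{equation}

For $t>2/3$ we take $\beta=2$ and $D\in\{6,7,8\}$.
The recursion~\eqref{eq:V} gives
\[
V(1),\dots,V(8)\;=\;1,\ 3,\ 6,\ 10,\ 15,\ 21.8,\ 32.1,\ 46 .
\]
The hypothesis of Lemma~\ref{lem:level} becomes $Dt>4$, and then~\eqref{eq:R} holds with
\[
R(t)=V(D)\,\max\Bigl\{\frac{2-1.7t}{Dt-4},\ \frac{2-t}{(D+2)t-4}\Bigr\}.
\]
For fixed $D$, this expression is convex and decreasing in $t$.
We choose $D$ on five intervals as follows, where all values of $R$ are rounded upwards.
\begin{center}
\begin{tabular}{ccrrr}
\toprule
range of $15t$ & $D$ & $R$ at left end & $R$ at right end & average of the two\\
\midrule
$(10,11]$ & 8 & 29.90 & 18.57 & 24.24\\
$(11,12]$ & 8 & 18.57 & 13.80 & 16.19\\
$(12,13]$ & 7 & 12.84 & 9.58 & 11.21\\
$(13,14]$ & 6 & 9.57 & 6.71 & 8.14\\
$(14,15]$ & 6 & 6.71 & 5.45 & 6.08\\
\bottomrule
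\end{tabular}
\end{center}
By convexity, the mean of $R$ over an interval is at most the entry in the last column.
Concavity of the logarithm then gives
\begin{equation}\label{eq:I2}
\int_{2/3}^1\ln R(t)\,dt\le\frac1{15}\ln(24.24\cdot16.19\cdot11.21\cdot8.14\cdot6.08)<0.8195 .
\end{equation}

The function $\ln R$ is positive, it is decreasing on each of the six intervals, and it is bounded on the last five.
Comparing sums with integrals and using~\eqref{eq:I1} and~\eqref{eq:I2}, we obtain for all $k\le n/2$
\[
\sum_{i=1}^k\ln R(2i/n)\le\frac n2\int_0^1\ln R(t)\,dt+O(1)\le2.5035\,n+O(1).
\]
Moreover, $\prod_{i=1}^k(1+7/i)=\binom{k+7}{7}=O(n^7)$.
Multiplying the inequalities~\eqref{eq:R} for levels $1,\dots,k$ completes the proof.
\end{proof}

\end{document}
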